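\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\coregG}{\operatorname{coreg}_G}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\oG}{\overline{G}}

\newtheorem{theoremintr}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examplesec}{Example}[section]
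\newtheorem{questionsec}[examplesec]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{$G$-coregularity of del Pezzo surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $G$-coregularity of every smooth del Pezzo surface with an action of a finite group $G$, over any field of characteristic $0$. It vanishes if and only if the anti-canonical system contains an invariant nodal curve or an invariant pencil of such curves. This extends a theorem of Loginov, Przyjalkowski, and Trepalin on surfaces of degree at least $6$ over an algebraically closed field. Over such a field we also classify the groups of each $G$-coregularity in all the remaining degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout, $\KK$ is a field of characteristic $0$.

Much of the geometry of a Fano variety $X$ is reflected in the log-canonical pairs $(X,D)$ with $D\sim_{\QQ}-K_X$. The largest dimension of the dual complex of such a pair is the regularity of $X$, an invariant due to V.~Shokurov \cite{Sh00}. Subtracting it from $\dim X-1$ gives the coregularity of J.~Moraga \cite{Mo24}. If a finite group $G$ acts on $X$ and only invariant divisors $D$ are allowed, one obtains the \emph{$G$-coregularity} $\coregG(X)$, which was defined by K.~Loginov, V.~Przyjalkowski, and A.~Trepalin in \cite{LPT25}. For a del Pezzo surface it equals $0$, $1$, or $2$.

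Let $S$ be a smooth del Pezzo surface of degree $d$. The main theorem of \cite{LPT25} treats the case when $d\geqslant 6$ and $\KK$ is algebraically closed. It says that $\coregG(S)=0$ exactly when $G$ normalizes a two-dimensional torus in $\Aut(S)$, and that the values $1$ and $2$ are distinguished by the existence of an invariant curve contained in an anti-canonical divisor. The case $d\leqslant 5$, in which there is no torus to normalize, is left open there.

In low degree, two parts of the problem have been studied. For the trivial group the coregularity was computed over an algebraically closed field in \cite[Proposition 2.3]{ALP24}. Loginov and Trepalin \cite{LT26} extended this to du Val singularities, and showed that over any $\KK$ the coregularity vanishes if $d\geqslant5$, or if $d\geqslant 3$ and $S(\KK)\neq\varnothing$. At the other extreme, $\coregG(S)=2$ is equivalent to $\mathrm{lct}_G(S)>1$ by \cite[Proposition 2.2.2]{LPT25}, and I.~Cheltsov and A.~Wilson \cite{ChW13} found the surfaces that admit a group with this property.

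We remove the restrictions on the degree and on the field. By a \emph{cycle} we mean a reduced singular member of $|-K_S|$ all of whose singular points are nodes. The word \emph{invariant} means $G$-invariant and defined over $\KK$.

\begin{theoremintr}[see Theorem \ref{thm-main}]
\label{thm-intro}
Let $S$ be a smooth del Pezzo surface of any degree over $\KK$, and let $G\subset\Aut(S)$ be a finite group. Then
\begin{enumerate}
\item $\coregG(S)=0$ if and only if $|-K_S|$ contains an invariant cycle, or an invariant pencil whose general member is a cycle;
\item $\coregG(S)\leqslant1$ if and only if $|-K_S-C|\neq\varnothing$ for some invariant curve $C$;
\item in all other cases $\coregG(S)=2$.
\end{enumerate}
\end{theoremintr}

If $G$ normalizes a two-dimensional torus, the toric boundary is a $G$-invariant cycle, so condition (1) takes the place of the torus condition of \cite{LPT25}. Over an algebraically closed field, pencils are needed in (1) precisely in degrees $3$ and $4$. For instance, a cubic surface of $G$-coregularity $0$ may have no invariant anti-canonical divisor at all, see Example \ref{ex-pencils}. Both (1) and (2) fail for du Val surfaces, see Example \ref{ex-singular}.

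Theorem \ref{thm-intro} makes it possible to go through all the groups. We write $\CG_n$, $\DG_{2n}$, $\AG_n$, and $\SG_n$ for the cyclic, dihedral, alternating, and symmetric groups.

\begin{theoremintr}[see Propositions \ref{prop-5}, \ref{prop-4}, \ref{prop-3}, \ref{prop-2}, and \ref{prop-1}]
\label{thm-table}
If $\KK$ is algebraically closed and $d\leqslant5$, then the groups with $\coregG(S)=0$ and with $\coregG(S)=2$ are those in Table \ref{table}. For all other groups $\coregG(S)=1$.
\end{theoremintr}

In the table, $\oG$ is the group induced by $G$ on the pencil of quadrics containing $S$ for $d=4$, and on the branch quartic curve for $d=2$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{5.6cm}|p{5.1cm}|}
\hline
$d$ & $\coregG(S)=0$ & $\coregG(S)=2$\\
\hline
$5$ & subgroups of $\DG_8$, $\DG_{10}$, $\DG_{12}$ & $\SG_4$, $\AG_5$, $\SG_5$\\
\hline
$4$ & groups with a normal $\CG_3$ or $\CG_5$; subgroups of the five groups \eqref{eq-five} & groups with no normal $\CG_3$ or $\CG_5$ and with $\oG\cong\SG_3$, $\CG_5$, or $\DG_{10}$\\
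\hline
$3$ & groups preserving a line or a triangle, listed in Proposition \ref{prop-3} & $\CG_5\rtimes\CG_4$, $\AG_5$, $\SG_5$; the groups on the Fermat cubic described in Proposition \ref{prop-3}\\
\hline
$2$ & $\oG$ embeds in $\SG_3$, with two exceptions, see Proposition \ref{prop-2} & $\oG$ contains $\AG_4$ or $\CG_7\rtimes\CG_3$\\
\hline
$1$ & $G$ is trivial or generated by the Bertini involution, and $f_4\neq0$ in \eqref{eq-dp1} & non-abelian groups\\
\hline
\end{tabular}
\medskip
\caption{$G$-coregularity in degree at most $5$}
\label{table}
\end{table}

The main new point is the description of $G$-coregularity $0$. Over an algebraically closed field, Theorem \ref{thm-intro}(2) and the last column of the table overlap with \cite{ChW13}, whose list of surfaces we use for $d=2$ and $d=3$. We also rely on Shokurov's method of lifting sections from the non-klt locus \cite{Sh00}, and on the theorem on $2$-complements from \cite{FFMP25}. The reduction to cubic surfaces by blowing up points is used, for the trivial group, in \cite{LT26}.

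\medskip

Section \ref{sec-prelim} contains the conventions and the results that we quote. In Section \ref{sec-general} we relate $G$-coregularity to cycles and prove Theorem \ref{thm-intro}; no classification of groups is needed there. In Section \ref{sec-low} we treat the degrees from $5$ down to $1$. Section \ref{sec-examples} is devoted to examples and a question.

\section{Preliminaries}
\label{sec-prelim}

From now on $S$ is a smooth del Pezzo surface of degree $d$ over $\KK$, and $G\subset\Aut(S)$ is a finite group. Points, divisors, and linear systems are taken over the algebraic closure $\overline{\KK}$. The words \emph{invariant} and \emph{orbit} refer to the action of $G\times\mathrm{Gal}(\overline{\KK}/\KK)$. An orbit is \emph{short} if it consists of one or two points. A \emph{curve} is a non-zero reduced effective divisor. We denote by $\omega$ a primitive cube root of unity. For singularities of pairs we follow \cite{KM98}.

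\subsection{Complements and dual complexes}

A \emph{complement} is an effective $\QQ$-divisor $D\sim_\QQ-K_S$ such that $(S,D)$ is lc. An \emph{lc place} is a prime divisor over $S$ with log discrepancy $0$, and $\Nklt(S,D)$ is the union of the centers of lc places. The dual complex $\mathcal{D}(S,D)$ is the dual graph of the union of the lc places on a log resolution. We call $D$ \emph{maximal} if $\dim\mathcal{D}(S,D)=1$. With the convention $\dim\varnothing=-1$, one puts
\[
\coregG(S)=1-\max\{\dim\mathcal{D}(S,D)\mid D\text{ is an invariant complement}\},
\]
see \cite[Definition 2.1.1]{LPT25} and, for non-closed fields, \cite[Section 2]{LT26}.

We often use two remarks. First, the average of a complement over its orbit is an invariant complement, because log canonicity is a convex condition. Second, by Maschke's theorem over $\KK$, if $W_0\subset W$ are invariant subspaces of $H^0(S,-K_S)$ and $\dim W/W_0=1$, then some section in $W\setminus W_0$ defines an invariant divisor.

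\begin{proposition}[{\cite[16]{KX16}, see also \cite[Proposition 1.6.4]{LPT25}}]
\label{prop-KX}
If $D$ is a complement and $\mathcal{D}(S,D)$ is disconnected, then $\mathcal{D}(S,D)$ consists of two points, and over $\overline\KK$ the pair $(S,D)$ is crepant birational to $(\PP^1,\Delta)\times(\PP^1,\{0\}+\{\infty\})$ with $(\PP^1,\Delta)$ klt.
\end{proposition}

In particular, $\Nklt(S,D)$ is connected for a maximal complement $D$.

\begin{theorem}[{\cite[Theorem 4]{FFMP25}}]
\label{thm-FFMP}
Let $(X,\Delta)$ be a projective Fano type pair over $\overline\KK$ whose coefficients have the form $1-1/m$. Assume that there is an lc log Calabi--Yau pair $(X,\Delta')$ of coregularity $0$ with $\Delta'\geqslant\Delta$. Then there is such a pair with $2(K_X+\Delta')\sim0$.
\end{theorem}

\begin{corollary}
\label{cor-two}
Let $F$ be an exceptional lc place of a maximal complement $D$. Then there is $B\in|-2K_S|$, not necessarily invariant, such that $\frac12B$ is a maximal complement with lc place $F$.
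\end{corollary}

\begin{proof}
For a small rational $\varepsilon>0$ the pair $(S,(1-\varepsilon)D)$ is klt and log Fano, and the log discrepancy of $F$ is less than $1/3$. Let $X\to S$ be the extraction of $F$, see \cite[Corollary 1.4.3]{BCHM10}. The crepant pullback of $(S,(1-\varepsilon)D)$ shows that $(X,\frac23F)$ is of Fano type. The crepant pullback of $(S,D)$ shows that Theorem \ref{thm-FFMP} applies to it. The resulting divisor $\Delta'\geqslant\frac23F$ is half-integral, so it contains $F$ with coefficient $1$. Take for $B$ the pushforward of $2\Delta'$.
\end{proof}

\subsection{Del Pezzo surfaces}
\label{subsec-dp}

We recall some standard facts, see \cite[Chapter 8]{Dol12}. The degree of a curve is $\deg C=-K_S\cdot C$. The only irreducible curves with negative square are the $(-1)$-curves, which we call \emph{lines}. For a nef divisor $M$ one has $h^0(M)=1+\frac12M\cdot(M-K_S)>0$, and $|M|$ is base-point-free if $-K_S\cdot M\geqslant2$, see \cite[Theorem III.1]{Ha97}. For $d\leqslant5$ there are no non-zero vector fields on $S$.

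For $d\geqslant3$ we embed $S$ in $\PP^d$ by $|-K_S|$. The blow-up of a point lying on no line is then a del Pezzo surface. For $d\geqslant4$ the surface is an intersection of quadrics, so at most two lines pass through a point. If $C$ is a line and $d\geqslant3$, or $C$ is a reduced conic and $d\geqslant4$, then $C$ is the scheme-theoretic intersection of $S$ with the span of $C$. Hence $-K_S-C$ is nef in these cases.

For $d=2$ the surface is a double cover $w^2=f(x,y,z)$ of $\PP^2$ branched over a smooth quartic $R$, and the anti-canonical divisors are the preimages of lines. For $d=1$ it is given in $\PP(1,1,2,3)$ by
\begin{equation}
\label{eq-dp1}
y^2=x^3+f_4(s,t)x+f_6(s,t),
\end{equation}
and $|-K_S|$ is a pencil of irreducible curves meeting transversally at one base point $O$. For $d\leqslant 2$ the anti-canonical divisors have at worst double points. For $d\leqslant3$ at most one of them is singular at a given point.

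Finally, a finite group of automorphisms acts faithfully on the tangent space at any fixed point.

\subsection{Cycles}

\begin{lemma}
\label{lem-node}
If $T\in|-K_S|$ has a node at some point, then $T$ is a cycle. The components of a cycle are rational, and its dual graph is a circle. In particular, a cycle is a maximal complement.
\end{lemma}

\begin{proof}
Let $T_1$ be a component through a node of $T$, and let $\nu\colon\widetilde T_1\to T_1$ be its normalization. By adjunction, the sum $\Delta$ of the conductor and of $\nu^*(T-T_1)$ is an effective anti-canonical divisor on $\widetilde T_1$. Its coefficient at a branch $b$ is $2\delta(b)+b\cdot(T-b)$. This number is $0$ exactly at the smooth points of $T$, and $1$ exactly at the nodes. Since the value $1$ occurs, $\widetilde T_1\cong\PP^1$ and $\Delta$ is a sum of two distinct points. So $T$ has only nodes along $T_1$, and $T_1$ has exactly two branches at them. It remains to note that $T$ is connected.
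\end{proof}

\section{$G$-coregularity and cycles}
\label{sec-general}

\subsection{Pencils of cycles}

\begin{definition}
A \emph{nodal system} is a linear subsystem of $|-K_S|$ of dimension $0$ or $1$ whose general member is a cycle.
\end{definition}

\begin{proposition}
\label{prop-pencil}
If there is an invariant nodal system $\mathcal{L}$, then $\coregG(S)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-node} we may assume that $\mathcal L$ is a pencil. Let $\phi\colon Y\to S$ be an equivariant log resolution of $\mathcal L$. For $T\in\mathcal L$ write
\[
\phi^*(K_S+T)=K_Y+\Delta+M_T,
\]
where $M_T$ moves in a base-point-free pencil and the integral divisor $\Delta$ does not depend on $T$. Let $T$ be general. Then $M_T$ is smooth, and the coefficients of $\Delta$ are at most $1$. Let $E$ be the sum of the components of $\Delta$ with coefficient $1$. By Lemma \ref{lem-node}, the curve $E+M_T$ consists of smooth rational curves, and its dual graph is a circle. If two components of $E$ meet, then the average of $T$ over its orbit is an invariant maximal complement.

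So assume that $E$ is smooth. Then the components of $E$ and of $M_T$ alternate along the circle. Let $Y\to\Gamma\to\mathcal L\cong\PP^1$ be the Stein factorization, let $F\cong\PP^1$ be a general fiber over $\Gamma$, and let $e$ be the degree of $\Gamma\to\mathcal L$. We have $E\cdot F=2$, and $e(E_i\cdot F)=E_i\cdot M_T=2$ for each component $E_i$ of $E$. Thus either $e=1$ and $E$ is an irreducible bisection, or $e=2$ and $E$ consists of two sections. In both cases the two branch points $T_1,T_2\in\mathcal L$ of the double cover $E_i\to\mathcal L$ do not depend on $i$. Hence $D=\frac12(T_1+T_2)$ is invariant. We claim that it is a maximal complement.

A reducible fiber over $\Gamma$ contains a multiple $(-1)$-curve or two $(-1)$-curves. So it contains a $(-1)$-curve whose intersection number with $E$ is at most $1$. Contracting such curves one at a time, we reach a $\PP^1$-bundle $Y'\to\Gamma$ on which the image $E'$ of $E$ is still smooth. The divisor $E-\Delta$ is effective and $(E-\Delta)\cdot F=0$, so its image $V$ on $Y'$ is a sum of fibers. Denote the image of $M_T$ by $M'_T$. Intersecting $K_{Y'}+E'-V+M'_T\sim0$ with a component of $E'$, we get $V=0$. Therefore $(S,D)$ is crepant birational to
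\[
\left(Y',\ E'+\tfrac12M'_{T_1}+\tfrac12M'_{T_2}\right).
\]
If $e=2$, then each $M'_{T_k}$ is a double fiber, and the boundary consists of two disjoint sections and two fibers. If $e=1$, then each $M'_{T_k}$ is a fiber simply tangent to $E'$. The tangency is resolved by two blow-ups, whose exceptional curves have coefficients $\frac12$ and $1$, and the second of them meets $E'$. In both cases the pair is lc and its dual complex has dimension $1$.
\end{proof}

\subsection{Invariant chains}

\begin{definition}
An \emph{admissible chain} is a chain $C$ of smooth rational curves, possibly irreducible, such that $M=-K_S-C$ is nef.
\end{definition}

By adjunction, an admissible chain satisfies
\begin{equation}
\label{eq-M}
M\cdot C=2,\qquad M^2=d-2-\deg C\geqslant0,\qquad -K_S\cdot M=M^2+2.
\end{equation}
In particular, $|M|$ is base-point-free.

\begin{lemma}
\label{lem-cases}
Let $D$ be an invariant complement, and put $C=\lfloor D\rfloor$. Then $-K_S-C$ is nef. If $D$ is maximal, then one of the following holds:
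\begin{enumerate}
\item[(a)] $D$ is a cycle;
\item[(b)] $C=\Nklt(S,D)$ is an admissible chain that contains a short orbit;
\item[(c)] $C=0$, and $\Nklt(S,D)$ is an invariant point.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=-K_S-C\sim_\QQ D-C$. The coefficients of $D-C$ lie in $[0,1)$, and $L^2\geqslant-1$ for every irreducible curve $L$. So the integer $M\cdot L$ is greater than $-1$, and $M$ is nef.

Let $D$ be maximal. Since $\Nklt(S,D)$ is connected, either (c) holds, or $C=\Nklt(S,D)$ is a connected curve with at worst nodes. If $p_a(C)\geqslant1$, then $-M=K_S+C$ is effective by the Riemann--Roch theorem. Then $M\sim0$ and $D=C$, and this curve is singular because $D$ is maximal. This is (a).

If $p_a(C)=0$, then $C$ is a tree of smooth rational curves $C_i$. It is a chain, because $0\leqslant M\cdot C_i=2-C_i\cdot(C-C_i)$. If $C$ is reducible, then a middle node has a short orbit. If $C$ is irreducible, then $(S,D)$ is not plt near $C$, since $D$ is maximal. By inversion of adjunction, the effective divisor $(D-C)|_C$ has a point with coefficient at least $1$. Its degree is $2$, so there are at most two such points.
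\end{proof}

\begin{lemma}
\label{lem-chain}
Let $C$ be an invariant admissible chain, and put $M=-K_S-C$.
\begin{enumerate}
\item If $\deg C=d-2$, then $C+|M|$ is an invariant nodal system.
\item If $C$ is reducible, or if $\deg C<d-2$ and $C$ contains a short orbit, then $C$ is contained in an invariant cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\deg C=d-2$, then $|M|$ is a base-point-free pencil by \eqref{eq-M}. Its general member meets $C$ transversally, so (1) follows from Lemma \ref{lem-node}.

To prove (2), view $H^0(S,M)$ as an invariant subspace of $H^0(S,-K_S)$. Suppose that $C$ is reducible. Then $M$ has degree $0$ on the inner components of $C$, so a section vanishing at one node of $C$ vanishes at all of them. Such sections form an invariant hyperplane. Hence some invariant $N\in|M|$ misses the nodes, and $C+N$ is a cycle by Lemma \ref{lem-node}.

Suppose that $C$ is irreducible, that $\deg C<d-2$, and that $Z\subset C$ is a short orbit. Then $M$ is nef and big, so
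\[
H^1(S,M-C)=H^1(S,K_S+2M)=0
\]
by the Kawamata--Viehweg theorem. Thus $H^0(S,M)$ surjects onto $H^0(C,M|_C)\cong H^0(\PP^1,\mathcal O(2))$. Let $W$ and $W_0$ consist of the sections whose restrictions to $C$ vanish on $Z$ and on $2Z$, respectively. Then $\dim W/W_0=1$. We obtain an invariant $N\in|M|$ that meets $C$ transversally along $Z$, and again $C+N$ is a cycle.
\end{proof}

\subsection{Invariant points}

In this subsection $S'\to S$ is the blow-up of a point $p$, and $E$ is its exceptional curve. A tilde denotes the strict transform on $S'$.

\begin{lemma}
\label{lem-point}
Let $d\geqslant4$, and let $p$ be invariant. If $d=4$, or if $E$ contains a short orbit, then there is an invariant nodal system on $S$.
\end{lemma}

\begin{proof}
If $p$ lies on a line, apply Lemma \ref{lem-chain}(2) to the union of the lines through $p$, which is a line or a reducible conic. Otherwise $E$ is an invariant line on the del Pezzo surface $S'$ of degree $d-1\geqslant3$. Lemma \ref{lem-chain} gives an invariant nodal system on $S'$ whose members contain $E$. The image of its general member has a node at $p$.
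\end{proof}

For $d\leqslant3$ we need a statement that does not involve the group.

\begin{lemma}
\label{lem-reduced}
Let $d\leqslant3$. Assume that $B\in|-2K_S|$ is reduced, and that $\frac12B$ is a complement with at least two lc places centered at $p$. Then $d=3$, and $p$ lies on exactly one or two lines.
\end{lemma}

\begin{proof}
If $p$ is not a simple (ADE) singularity or a smooth point of $B$, then
\begin{equation}
\label{eq-nonsimple}
\mult_pB\geqslant4,\quad\text{or}\quad\mult_pB=3\ \text{ and }\ \widetilde B\text{ has a triple point on }E,
\end{equation}
see \cite[II.8]{BHPV04}. At a simple singularity the local double cover branched over $B$ is du Val, so $(S,\frac12B)$ is klt there. Hence \eqref{eq-nonsimple} holds. Moreover, $p$ is not an ordinary quadruple point of $B$, since over such a point there is only one lc place. So $p$ is not an ordinary multiple point of $B$ at all.

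Let $d=1$, and take $T\in|-K_S|$ through $p$. As $B\cdot T=2$, we have $B=T+T'$ for another $T'\in|-K_S|$. Such a curve has only double points, a contradiction.

Let $d=2$, so that $B$ is given by $aw=q(x,y,z)$. If $a\neq0$, then $B$ is isomorphic to a reduced plane quartic. By \eqref{eq-nonsimple} its $\delta$-invariant at $p$ is at least $6$, while $p_a(B)=3$. So the quartic consists of four lines and $p$ is an ordinary multiple point, a contradiction. If $a=0$, then $B$ is the preimage of a reduced conic, and has at worst double points over its smooth points. Hence $B=T_1+T_2$ with anti-canonical curves $T_1$ and $T_2$ through $p$. At most one of them is singular at $p$, so $\mult_pB=3$ and $\widetilde T_1\cdot\widetilde T_2=0$. This contradicts \eqref{eq-nonsimple}.

Let $d=3$, and let $T$ be the tangent plane section at $p$. Every line through $p$ is a component of $B$, since its intersection number with $B$ is $2$. So if $T$ consists of three lines through $p$, then $B=T+H$ for a plane section $H$ transversal to these lines. Then $p$ is an ordinary multiple point, which is impossible.

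It remains to exclude the case when $p$ lies on no line, so that $T$ is irreducible. If $B=T+H$, then $H$ is not singular at $p$ and $\widetilde T$ is smooth, which contradicts \eqref{eq-nonsimple}. So $T\not\subset B$. From $B\cdot T=6$ we get $\mult_pB=3$ and $\widetilde B\cap\widetilde T=\varnothing$. The curve $\widetilde T$ is a line on the del Pezzo surface $S'$ of degree $2$, and $\widetilde B\sim-K_{S'}+\widetilde T$. Contracting $\widetilde T$, we identify $\widetilde B$ with a plane section of a smooth cubic surface. Hence its triple point is ordinary. Since $\widetilde B\cdot E=3$, the curve $\widetilde B+E$ has an ordinary quadruple point there and no other singularities on $E$. The crepant pullback of $\frac12B$ is $\frac12(\widetilde B+E)$, so there is only one lc place over $p$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop-necessary}
If $\coregG(S)=0$, then there is an invariant nodal system. Moreover, if $d\leqslant2$ there is an invariant cycle, and if $d=3$ there is an invariant cycle or an invariant line.
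\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-cases} to an invariant maximal complement $D$. In cases (a) and (b) the assertions follow from \eqref{eq-M} and Lemma \ref{lem-chain}. So let $\Nklt(S,D)=\{p\}$, and let $(S',D')$ be the crepant pullback. Let $Z\subset E$ be the set of centers on $S'$ of the lc places other than $E$. It is non-empty and invariant. If $E$ is not an lc place, then $Z$ is one point, because $\mathcal D(S,D)$ is connected. Otherwise, by inversion of adjunction, the effective divisor $(D'-E)|_E$ of degree $2$ has coefficient at least $1$ at each point of $Z$. Thus $|Z|\leqslant2$, and for $d\geqslant4$ we conclude by Lemma \ref{lem-point}.

Let $d\leqslant3$. By Lemma \ref{lem-chain}(1) it suffices to prove the second assertion. Choose an lc place $F$ centered at a point $q\in Z$, and take $B$ as in Corollary \ref{cor-two}. Apply Lemma \ref{lem-cases} to $\frac12B$, over $\overline\KK$ and with the trivial group. In case (a), the cycle $\frac12B$ has a node at the center $p$ of $F$. It is the only anti-canonical divisor singular at $p$, so it is invariant. In case (b), by \eqref{eq-M} we have $d=3$, and $\lfloor\frac12B\rfloor$ is a line $L$ through $p$. In case (c), Lemma \ref{lem-reduced} shows that $d=3$ and that $p$ lies on one or two lines.

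If $p$ lies on exactly one line, this line is invariant. If it lies on exactly two, the third line in their plane is invariant. We are left with case (b) and three lines $L$, $L'$, $L''$ through $p$. The divisor $B-2L$ is a sum of two members of the base-point-free pencil $|-K_S-L|$, whose member through $p$ is $L'+L''$. As $p$ is the center of an lc place and $\lfloor\frac12B\rfloor=L$, we have $\frac12B=L+\frac12(L'+L'')$ near $p$. Then $S'$ is a log resolution near $E$, and $q$ must be the point $E\cap\widetilde L$. Since $|Z|\leqslant2$, the orbit of $L$ has at most two elements. So one of the three lines is invariant.
\end{proof}

\subsection{General results}

\begin{lemma}
\label{lem-connected}
If the dual complex of a complement $D$ is disconnected, then $d\geqslant6$.
\end{lemma}

\begin{proof}
Let $t$ and $z$ be coordinates on the two factors in Proposition \ref{prop-KX}. Put $\theta=z\,\partial/\partial z$ and $\Omega=dt\wedge dz/z$. It is enough to show that the rational vector field $\theta$ is regular along every prime divisor $P\subset S$. The contraction of $\Omega$ with $\theta$ is $-dt$, so $\ord_P\theta=\ord_Pdt-\ord_P\Omega$. Let $c\geqslant0$ be the coefficient of $P$ in $D$.

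If $P$ dominates the first factor, then $\ord_Pdt=0$ and $\ord_P\Omega=-c$. Otherwise choose $t$ so that $m=\ord_Pt>0$, and let $\delta<1$ be the coefficient of $\{t=0\}$ in $\Delta$. Since the pairs are crepant, $\ord_P\Omega=\delta m-c<m$. Hence $\ord_P\Omega\leqslant m-1=\ord_Pdt$. In both cases $\ord_P\theta\geqslant0$.
\end{proof}

\begin{theorem}
\label{thm-main}
Let $S$ be a smooth del Pezzo surface over $\KK$, and let $G\subset\Aut(S)$ be a finite group. Then
\begin{enumerate}
\item $\coregG(S)=0$ if and only if there is an invariant nodal system;
\item $\coregG(S)\leqslant1$ if and only if $|-K_S-C|\neq\varnothing$ for some invariant curve $C$;
\item in all other cases $\coregG(S)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop-pencil} and \ref{prop-necessary} give (1), and (3) follows from (2).

Let $C$ be as in (2). Averaging an anti-canonical divisor that contains $C$, we get an invariant $\QQ$-divisor $D_0\geqslant C$ with $D_0\sim_\QQ-K_S$. Let $\lambda\leqslant1$ be its log-canonical threshold, and let $H\in|-3K_S|$ be general. The average of $\lambda D_0+\frac{1-\lambda}{3}H$ is an invariant complement which is not klt. So $\coregG(S)\leqslant1$.

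Conversely, let $D$ be an invariant complement which is not klt. If $C=\lfloor D\rfloor\neq0$, then $-K_S-C$ is nef by Lemma \ref{lem-cases}, hence effective. Otherwise $\Nklt(S,D)$ consists of one or two points by Proposition \ref{prop-KX}.

Suppose that it is one point $p$. Then $\mult_pD>1$ by \cite[Theorem 4.5]{KM98}. For $d=1$, intersecting $D$ with a general anti-canonical curve gives $p\neq O$. So $p$ is never a base point of $|-K_S|$, and the sections vanishing at $p$ form an invariant hyperplane. Hence there is an invariant anti-canonical divisor, and we take its support for $C$.

Suppose that there are two points. Then $d\geqslant6$ by Lemma \ref{lem-connected}. If $S$ contains lines, their union is a part of a toric boundary, and we take it for $C$. If $S$ is a form of $\PP^2$, we take the line of $\PP^2$ through the two points. If $S$ is a form of $\PP^1\times\PP^1$, we take the union of the fibers of both projections through them.
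\end{proof}

\begin{corollary}
\label{cor-low}
For $d\leqslant4$ one has $\coregG(S)=0$ if and only if there is an invariant cycle, or $d=3$ and there is an invariant line, or $d=4$ and there is an invariant conic or point.
\end{corollary}

\begin{proof}
The conditions are sufficient by Lemmas \ref{lem-chain}(1) and \ref{lem-point} and Proposition \ref{prop-pencil}. They are necessary by Proposition \ref{prop-necessary} for $d\leqslant3$, and by Lemmas \ref{lem-cases} and \ref{lem-chain}(2) for $d=4$.
\end{proof}

\section{Del Pezzo surfaces of lower degree}
\label{sec-low}

In this section $\KK$ is algebraically closed. For the automorphism groups we refer to \cite[Section 6]{DI09} and \cite[Chapters 8 and 9]{Dol12}. We call a curve $C$ \emph{small} if $|-K_S-C|\neq\varnothing$. For $d\geqslant3$ this means that $C$ does not span $\PP^d$.

\subsection{Automorphisms of the del Pezzo surface of degree $5$}

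The group $\Aut(S)\cong\SG_5$ acts on the ten lines $L_{ij}$ through their indices. Two lines meet if and only if their pairs of indices are disjoint.

\begin{proposition}
\label{prop-5}
Let $d=5$. If $G$ is $\SG_4$, $\AG_5$, or $\SG_5$, then $\coregG(S)=2$. If $G$ is $\AG_4$ or the group $\CG_5\rtimes\CG_4$ of order $20$, then $\coregG(S)=1$. Every other group preserves a cycle, and has $\coregG(S)=0$.
\end{proposition}

\begin{proof}
The group $\CG_5$ acts non-trivially on the lattice $\operatorname{Pic}(S)$ of rank $5$, so its invariant classes are the multiples of $K_S$. Thus its two orbits on lines are anti-canonical pentagons.

A group not named in the statement is contained in $\DG_{10}$, $\DG_8$, or $\DG_{12}\cong\SG_2\times\SG_3$. The first of these preserves the two pentagons. Up to conjugation, the second preserves the conic $L_{12}+L_{34}$. The third preserves $L_{12}$ and acts on it through a cyclic or dihedral group, hence with a short orbit. In the last two cases Lemma \ref{lem-chain}(2) gives an invariant cycle.

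The groups $\AG_4$ and $\CG_5\rtimes\CG_4$ have no faithful two-dimensional representations, so they have no fixed points on $S$.

Let $G=\CG_5\rtimes\CG_4$. It does not embed in $\mathrm{PGL}_2(\KK)$, so it acts through a cyclic group on the pencil spanned by the two pentagons. Hence $\coregG(S)\leqslant1$. Every small $\CG_5$-invariant curve is anti-canonical, so there are no invariant admissible chains. For the same reason, an invariant cycle is either irreducible, or has five components permuted by $\CG_5$. In the first case its node is fixed. In the second case $G$ acts faithfully on its dual graph, whose symmetry group has order $10$. Both are impossible, so $\coregG(S)=1$ by Lemma \ref{lem-cases}.

Now contract the lines $E_i=L_{i5}$ to the points $(1:\pm1:\pm1)\in\PP^2$. The group $\AG_4$ is generated by sign changes and cyclic permutations of coordinates, and $\SG_4$ contains all permutations. Let $C\sim aH-b\sum E_i$ be a small $\AG_4$-invariant curve, where $H$ is the pullback of a line. Intersecting $-K_S-C$ with the nef classes $H$ and $2H-\sum E_i$, we get $a\leqslant3$ and $2b\geqslant a-1$. This excludes $C=\sum E_i$. The $\AG_4$-invariant plane curves of degree at most $3$ are $xyz=0$ and the conics $x^2+\omega^ky^2+\omega^{2k}z^2=0$. So $a\geqslant2$ and $b\geqslant1$, and $C$ is the strict transform of one of the conics with $k=1,2$.

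These two curves are indeed small. The group $\AG_4$ acts on them faithfully, hence without short orbits. So $\operatorname{coreg}_{\AG_4}(S)=1$ by Lemma \ref{lem-cases} and Theorem \ref{thm-main}. The two curves are interchanged by $\SG_4$, and their class is not $\CG_5$-invariant. Therefore $\SG_4$, $\AG_5$, and $\SG_5$ have no small invariant curves.
\end{proof}

\subsection{Automorphisms of del Pezzo surfaces of degree $4$}

Write $S$ as
\[
\sum_{i=0}^4x_i^2=\sum_{i=0}^4\lambda_ix_i^2=0.
\]
The singular quadrics through $S$ are five cones, whose vertices are the coordinate points $e_j$. Let $\iota_j$ change the sign of $x_j$. These involutions generate a normal subgroup $A\cong\CG_2^4$ of $\Aut(S)$, which acts simply transitively on the $16$ lines. The quotient $\Aut(S)/A$ is the group of automorphisms of the pencil of quadrics that permute the five cones. It is trivial, $\CG_2$, $\CG_4$, $\SG_3$, or $\DG_{10}$. Let $\oG$ be the image of $G$ in it.

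If $\oG$ is a non-trivial $2$-group, we choose coordinates so that
\begin{equation}
\label{eq-lambda}
(\lambda_0,\ldots,\lambda_4)=(1,-1,\lambda,-\lambda,0).
\end{equation}
Then $\oG$ is generated by the image of the permutation of coordinates $\tau=(0\,1)(2\,3)$, or $\lambda=\sqrt{-1}$ and it is generated by the image of $\rho=(0\,2\,1\,3)$. Consider the groups
\begin{equation}
\label{eq-five}
\begin{gathered}
G_1=\langle\iota_0,\iota_1,\iota_4\rangle\cong\CG_2^3,\qquad
G_2=\langle\iota_0,\iota_4,\tau\rangle\cong\DG_8\times\CG_2,\\
G_3=\langle\iota_0\iota_2,\tau\rangle\cong\DG_8,\qquad
G_4=\langle\iota_0\iota_1,\rho\rangle\cong\CG_2^2\rtimes\CG_4,\qquad
G_5=\langle\iota_0\rho\rangle\cong\CG_8.
\end{gathered}
\end{equation}
Each of them contains $\iota_4$.

\begin{proposition}
\label{prop-4}
Let $d=4$.
\begin{enumerate}
\item Assume that $G$ is not a $2$-group. If $G$ has a normal subgroup of order $3$ or $5$, then $\coregG(S)=0$. If it has none, then $\coregG(S)=1$ for $\oG\cong\CG_3$, and $\coregG(S)=2$ otherwise.
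\item Assume that $G$ is a $2$-group. If in suitable coordinates $G$ is contained in one of the groups \eqref{eq-five}, then $\coregG(S)=0$. Otherwise $\coregG(S)=1$.
\end{enumerate}
\end{proposition}

We first restate Corollary \ref{cor-low} for $2$-groups. The projection from $e_j$ is the quotient map $\pi_j\colon S\to\Sigma_j=S/\iota_j$ onto the smooth quadric $\sum_{i}(\lambda_i-\lambda_j)x_i^2=0$ in $\PP^3$. It is ramified along the smooth curve $x_j=0$.

\begin{lemma}
\label{lem-quadric}
Let $G$ be a $2$-group. Then $\coregG(S)=0$ if and only if, for some index $j$ fixed by $\oG$, the group $G$ preserves a point or a line on $\Sigma_j$.
\end{lemma}

\begin{proof}
The preimage of an invariant line is an invariant conic. A fixed point on the branch curve lifts to a fixed point. For any other fixed point, the preimage of the tangent plane section has a node, so it is an invariant cycle. This proves sufficiency.

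Conversely, use Corollary \ref{cor-low}. The $2$-group $\oG$ fixes some index $j$, and an invariant point or line on $S$ gives one on $\Sigma_j$. The plane of a conic on $S$ lies in a unique quadric through $S$. This quadric is a cone, and the plane contains its vertex $e_j$. So each conic is the preimage of a line on $\Sigma_j$ for a unique $j$, which settles the case of an invariant conic.

An invariant cycle that provides no invariant point, line, or conic consists of two smooth conics or of four lines. A hyperplane section $T$ that contains a conic with index $j$ is the preimage of a tangent plane section of $\Sigma_j$. In particular, the residual conic has the same index. If $T$ is invariant and $\oG$ fixes $j$, then the point of tangency is fixed. This settles the case of two smooth conics.

A cycle $T$ of four lines splits into two conics in two ways, and we may assume that $\oG$ interchanges the two corresponding indices. Then $\oG\cong\CG_2$, and we may assume that these indices are $0$ and $1$ in \eqref{eq-lambda}. So $T$ is cut out by $ax_2+bx_3+cx_4=0$, where $(a,b)\neq(0,0)$ because $T$ is singular. The form $ax_2+bx_3$ is semi-invariant, and $G$ contains a signed permutation that interchanges $x_2$ and $x_3$. Hence $b^2=\pm a^2$. If $b^2=-a^2$, the corresponding eigenvalue is $\pm\sqrt{-1}$, which forces $c=0$. But then $T$ is the smooth curve
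\[
x_0^2+x_1^2+x_4^2=x_0^2-x_1^2+2\lambda x_2^2=0.
\]
So $b^2=a^2$, and $G$ fixes the point $(0:0:b:-a)\in\Sigma_4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-4}]
Suppose that $g\in G$ has order $5$. It acts irreducibly on $A$, so $G\cap A$ is trivial or equals $A$. In the first case $G$ is $\CG_5$ or $\DG_{10}$. The element $g$ preserves one of the $16$ lines, and only one, since its centralizer in $A$ is trivial. This line is $G$-invariant and contains a short orbit, so $\coregG(S)=0$ by Lemma \ref{lem-chain}(2). In the second case $\langle g\rangle$ is not normal, and $G$ preserves no proper linear subspace of $\PP^4$. So $\coregG(S)=2$.

Suppose that $g\in G$ has order $3$. We may assume that $S$ is given by
\[
x_3^2=x_0^2+\omega x_1^2+\omega^2x_2^2,\qquad x_4^2=x_0^2+\omega^2x_1^2+\omega x_2^2,
\]
and that $g(x)=(x_1:x_2:x_0:\omega x_3:\omega^2x_4)$. The normalizer of $\langle g\rangle$ in $\Aut(S)$ is generated by $g$, $\iota_3$, $\iota_4$, and the permutation $(1\,2)(3\,4)$. It fixes $(1:1:1:0:0)\in S$. So $\coregG(S)=0$ if $\langle g\rangle$ is normal in $G$.

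Otherwise the normal subgroup $(G\cap A)\langle g\rangle$ is not abelian. Taking commutators with $g$, we see that $G$ contains $\langle\iota_0\iota_1,g\rangle\cong\AG_4$. Under this group the space of linear forms splits into the pairwise non-isomorphic irreducible representations $\langle x_0,x_1,x_2\rangle$, $\langle x_3\rangle$, and $\langle x_4\rangle$. The plane $x_3=x_4=0$ meets $S$ in four points, and the line $x_0=x_1=x_2=0$ misses $S$. Hence $\AG_4$ has no fixed points on $S$, and its only small invariant curves are the smooth sections $x_3=0$ and $x_4=0$. They are $G$-invariant if and only if $\oG\cong\CG_3$. This proves (1).

Let $G$ be a $2$-group. It preserves one of the curves $x_j=0$, so $\coregG(S)\leqslant1$. We apply Lemma \ref{lem-quadric}. The groups $G_1$ and $G_2$ fix a point of $\Sigma_4$ with $x_0=x_1=0$. The cyclic group $G_5$ has a fixed point on the rational surface $\Sigma_4$. The group $G_3$ preserves the line $\{(\mu s:\mu t:s:t)\}\subset\Sigma_4$, where $\mu^2=-\lambda$, and $G_4$ preserves the line $\{(s:s:t:t)\}\subset\Sigma_4$. So all the groups \eqref{eq-five} give $G$-coregularity $0$. We also see that $\tau$ and $\rho$ preserve the rulings of $\Sigma_4$, while the reflections $\iota_0,\ldots,\iota_3$ interchange them.

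Conversely, assume that $G$ preserves a point or a line on $\Sigma_4$. We may add $\iota_4$ to $G$. View $G$ as a group of signed permutations of $x_0,\ldots,x_3$, so that $\iota_4=-1$. The diagonal group $N=G\cap A$ has a fixed point on every invariant line, so it fixes a point of $\Sigma_4$. Such a point has at least two non-zero coordinates. If $\oG$ is trivial, this gives $G\subset G_1$ after renumbering.

Otherwise $G=\langle N,g\rangle$. After conjugating by $A$ and renumbering, $g$ is one of
\[
\tau,\qquad\iota_0\tau,\qquad\iota_0\iota_2\tau,\qquad\rho,\qquad\iota_0\rho.
\]
Each of these lies in a group from \eqref{eq-five}, so we are done if $N=\langle\iota_4\rangle$. Note also that the stabilizer of $(0:0:1:1)$ in $A\langle\tau\rangle$ is $G_2$. Thus, if $\oG\cong\CG_2$ and $G$ fixes a point of $\Sigma_4$ with $x_0=x_1=0$ or $x_2=x_3=0$, then $G\subset G_2$ in suitable coordinates.

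Suppose that $N$ contains a reflection $\iota_i$ with $i\leqslant3$. Then $G$ has no invariant line on $\Sigma_4$, so it has a fixed point. The coordinates of this point vanish on the whole $\oG$-orbit of $i$. Hence $\oG\cong\CG_2$ and $G\subset G_2$.

In the remaining case $N$ is a subgroup of $\langle\iota_4,\iota_0\iota_1,\iota_0\iota_2\rangle$. The latter group has no fixed points on $\Sigma_4$, so $N=\langle\iota_4,\kappa\rangle$ with $\kappa=\iota_0\iota_m$. The fixed locus of $\kappa$ in $\PP^3$ consists of two lines not lying on $\Sigma_4$, and an invariant line on $\Sigma_4$ meets each of them at one point. If $\oG\cong\CG_2$ and $m=1$, then $G$ preserves both lines. So it fixes a point of $\Sigma_4$ on one of them, and $G\subset G_2$.

Otherwise either $\oG\cong\CG_2$ and we may assume $m=2$, or $\oG\cong\CG_4$ and $m=1$ because $N$ is normal. In both cases $g$ interchanges the two lines, so $G$ has no fixed points. Then $G$ preserves the rulings, which up to conjugation by $A$ leaves $g=\tau$, $\iota_0\iota_2\tau$, or $\rho$. Therefore $G=G_3$ or $G=G_4$.
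\end{proof}

\subsection{Automorphisms of cubic surfaces}

A \emph{triangle} is a cycle of three lines. The order of $\Aut(S)$ has no prime divisors other than $2$, $3$, and $5$. It is divisible by $5$ only for the Clebsch cubic, where $\Aut(S)\cong\SG_5$ acts through the standard four-dimensional representation. For the Fermat cubic, $\Aut(S)\cong\CG_3^3\rtimes\SG_4$ consists of monomial matrices and is transitive on lines. The stabilizer of the line $x+y=z+w=0$ is the group $\CG_3\rtimes\DG_8$ generated by $\diag(1,1,\omega,\omega)$ and by the permutations that preserve the partition $\{x,y\},\{z,w\}$.

\begin{proposition}
\label{prop-3}
Let $d=3$. One has $\coregG(S)=0$ if and only if $G$ preserves a line or a triangle on $S$. This happens exactly in the following cases, up to a change of coordinates:
\begin{enumerate}
\item[(a)] $G$ is a $2$-group, or is isomorphic to $\CG_5$, $\DG_{10}$, $\AG_4$, or $\SG_4$;
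\item[(b)] $S$ is given by $x^3+y^3+xyz+c(z,w)=0$, and $G$ lies in the group $\SG_3$ generated by $\diag(\omega,\omega^2,1,1)$ and the transposition of $x$ and $y$;
\item[(c)] $S$ is the Fermat cubic, and $G$ lies in the above group $\CG_3\rtimes\DG_8$.
\end{enumerate}
One has $\coregG(S)=2$ exactly in the following cases:
\begin{enumerate}
\item[(d)] $S$ is the Clebsch cubic, and $G$ is $\CG_5\rtimes\CG_4$, $\AG_5$, or $\SG_5$;
\item[(e)] $S$ is the Fermat cubic, the group $N=G\cap\CG_3^3$ is not conjugate to $\langle\diag(1,1,\omega,\omega)\rangle$, and there is no $G$-orbit in the set of four coordinates on which $N$ acts by scalars.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find a line or a triangle in cases (a)--(c). A $2$-group preserves one of the $27$ lines. The group $\DG_{10}\supset\CG_5$ preserves two lines in $\PP^3$. Its orbits on them have length $2$, $5$, or $10$, so they carry no invariant effective divisor of degree $3$ and must lie on $S$. The faithful representation $H^0(S,-K_S)$ of $\AG_4$ has irreducible summands of dimensions $1$ and $3$. So $\AG_4$ has a unique invariant plane, which is also preserved by any $\SG_4\supset\AG_4$. The only $\AG_4$-invariant cubic in this plane is a triangle. In case (b), the form $c$ has no multiple factors because $S$ is smooth. So $c(1,\mu)=-1/27$ for some $\mu$, and the invariant plane $w=\mu z$ cuts out a triangle. Case (c) is clear. By Corollary \ref{cor-low}, a line or a triangle gives $\coregG(S)=0$.

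Now assume that $\coregG(S)=0$ and that $G$ is not a $2$-group. Suppose that $G$ preserves a line on $S$. The groups in (d) act irreducibly, so if $5$ divides $|G|$ we are in case (a). Otherwise $G$ has a subgroup of order $3$. By \cite[Section 9.5]{Dol12}, its generator and the equation of $S$ can be brought to one of the forms
\begin{align*}
&\diag(1,1,1,\omega),&&w^3+c(x,y,z);\\
&\diag(\omega,\omega^2,1,1),&&x^3+y^3+xy\,l(z,w)+c(z,w);\\
&\diag(1,1,\omega,\omega),&&x^3+y^3+z^3+w^3.
\end{align*}
In the first two cases the isolated fixed points in $\PP^3$ do not lie on $S$, and the fixed plane or line contains no line of $S$. As an invariant line is spanned by two fixed points, these cases do not occur. So we are in case (c).

Suppose that there is no invariant line. By Corollary \ref{cor-low} there is an invariant cycle $T$. It is irreducible, or is a triangle whose sides are permuted transitively. Choose coordinates so that $T$ is cut out by $w=0$ and the point $(0:0:0:1)$ is fixed.

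If $T$ is a triangle, then, since $S$ is smooth at its vertices, the equation can be written as $xyz+w(x^2+y^2+z^2)+\ldots$, where the dots stand for other monomials divisible by $w$. An element of $G$, normalized to fix $w$, acts on $x,y,z$ by a monomial matrix with entries $a_1,a_2,a_3$ such that $a_1^2=a_2^2=a_3^2=a_1a_2a_3$. This common value is then $1$, so $G\subset\CG_2^2\rtimes\SG_3\cong\SG_4$. Thus either we are in case (a), or $G$ is conjugate to $\CG_3$ or $\SG_3$ acting by permutations.

If $T$ is irreducible, the equation can similarly be written as $x^3+y^3+xyz+wz^2+\ldots$. The projective automorphisms of $T$ form the group $\SG_3$ acting as in (b), and the monomial $wz^2$ forces them to fix $w$.

In both remaining situations $G$ is $\CG_3$ or $\SG_3$. After a linear change of $x,y,z$, it acts as in (b) and fixes the equation. So the equation is $x^3+y^3+xy\,l(z,w)+c(z,w)$. Here $l\neq0$, since the section $w=0$ has a node. Taking $l$ as the coordinate $z$, we get case (b).

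By Theorem \ref{thm-main}, one has $\coregG(S)=2$ if and only if $G$ preserves neither a plane nor a line on $S$. By \cite[Theorem 1.13]{ChW13} and \cite[Proposition 2.2.2]{LPT25}, this is possible only for the Clebsch and Fermat cubics. A subgroup of $\SG_5$ of order prime to $5$ is intransitive on five letters, so it has an invariant plane. Together with (a) this gives (d).

Let $S$ be the Fermat cubic. If there is an invariant plane, then $N$ acts by scalars on the coordinates occurring in its equation. If there is an invariant line, then $N$ is trivial or conjugate to $\langle\diag(1,1,\omega,\omega)\rangle$. So (e) implies $\coregG(S)=2$.

Assume that (e) fails, and let $P$ be the image of $G$ in $\SG_4$. If $P$ fixes a coordinate, there is an invariant plane. If $P\supset\AG_4$, then $N$ is trivial or equals $\CG_3^3$. As (e) fails, $N$ is trivial and we are in case (a). Otherwise $P$ is a $2$-group, and by Sylow's theorem we may assume that $G=N\rtimes P$ with $P$ acting by permutations. If $N$ acts by scalars on an orbit of coordinates, their sum defines an invariant plane. If $N$ is conjugate to $\langle\diag(1,1,\omega,\omega)\rangle$, then $P$ preserves the corresponding partition, and we are in case (c).
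\end{proof}

\subsection{Automorphisms of del Pezzo surfaces of degree $2$}

Let $\oG\subset\mathrm{PGL}_3(\KK)$ be the image of $G$ in the automorphism group of the branch quartic $R=\{f=0\}$. Any involution of $R$ can be written as $z\mapsto-z$ with
\begin{equation}
\label{eq-inv}
f=z^4+q(x,y)z^2+r(x,y),
\end{equation}
where $r$ has four distinct roots because $R$ is smooth.

\begin{proposition}
\label{prop-2}
Let $d=2$. One has $\coregG(S)=0$ if and only if one of the following holds:
\begin{enumerate}
\item $\oG$ is trivial, or $\oG\cong\CG_2$ and $q\neq0$ in \eqref{eq-inv};
\item $\oG\cong\CG_3$ and its generator has three distinct eigenvalues, or $\oG\cong\SG_3$.
\end{enumerate}
One has $\coregG(S)=2$ if and only if $\oG$ contains $\AG_4$ or the non-abelian group $\CG_7\rtimes\CG_3$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor-low} and Lemma \ref{lem-node}, one has $\coregG(S)=0$ if and only if some $\oG$-invariant line $\ell\subset\PP^2$ meets $R$ with multiplicity exactly $2$ at a point $p$. Suppose that $\ell$ exists. If $R|_\ell=2p+p'+p''$ with $p'\neq p''$, then $\oG$ fixes $p$ and acts faithfully on $T_pR=T_p\ell$. So it acts faithfully on $\{p',p''\}$, and $|\oG|\leqslant2$.

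If $R|_\ell=2p+2p'$, take $p=(1:0:0)$ and $p'=(0:1:0)$, with $(0:0:1)$ fixed. Since $R$ is smooth, $f$ contains the monomials $x^2y^2$, $x^3z$, and $y^3z$, and we may scale their coefficients to $1$. An element of $\oG$, normalized to fix $z$, acts on $x,y$ by a monomial matrix whose entries satisfy $a^3=b^3=a^2b^2$. So $\oG$ lies in the group $\SG_3$ generated by $\diag(\omega,\omega^2,1)$ and the transposition of $x$ and $y$.

It remains to examine these groups. For the trivial group take a general tangent line. For the involution \eqref{eq-inv}, the invariant lines are $z=0$ and the lines through $(0:0:1)$. If $q=0$, they meet $R$ only with multiplicities $1$ and $4$. If $q\neq0$, a root of $r$ which is not a root of $q$ gives the required line.

An element of order $3$ in $\SG_3$ is conjugate to its inverse, so it has distinct eigenvalues. Thus in case (2) we may assume that $f$ is invariant under $g=\diag(\omega,\omega^2,1)$. Then $f$ is a combination of $x^2y^2$, $x^3z$, $y^3z$, $xyz^2$, and $z^4$, in which $x^2y^2$ and $z^4$ occur because $R$ is smooth. The line $z=0$ is tangent to $R$ at the only two fixed points of $g$ on $R$. So it is $\oG$-invariant, as required.

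A small curve is anti-canonical, or is a line $L$. In the latter case $|-K_S-L|$ consists of one line. So $\coregG(S)=2$ if and only if $\oG$ has no invariant line in $\PP^2$, that is, its faithful representation $H^0(R,K_R)$ is irreducible. This holds for $\AG_4$ and $\CG_7\rtimes\CG_3$, whose irreducible representations have dimensions $1$ and $3$. Conversely, irreducibility implies that $|\oG|$ is divisible by $3$ and greater than $9$. Moreover, $\Aut(R)$ is then $\SG_4$, $\CG_4^2\rtimes\SG_3$, or $\mathrm{PSL}_2(\mathbb F_7)$ by \cite[Theorem 1.13]{ChW13}. In these three groups, every subgroup of such an order contains $\AG_4$ or $\CG_7\rtimes\CG_3$.
\end{proof}

\subsection{Automorphisms of del Pezzo surfaces of degree $1$}

Let $\beta\colon y\mapsto-y$ be the Bertini involution of the surface \eqref{eq-dp1}. For the trivial group the next result is known, see \cite[Proposition 2.3]{ALP24} and \cite[Proposition 1.2]{LT26}.

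\begin{proposition}
\label{prop-1}
Let $d=1$. One has $\coregG(S)=0$ if and only if $G\subset\langle\beta\rangle$ and $f_4\neq0$. One has $\coregG(S)=2$ if and only if $G$ is not abelian.
\end{proposition}

\begin{proof}
If $\coregG(S)=0$, there is an invariant irreducible cycle $T$ by Corollary \ref{cor-low}. The group $\langle G,\beta\rangle$ acts faithfully on the tangent space at the node, hence on $T$. A nodal cubic has only two automorphisms fixing the smooth point $O$, so $G\subset\langle\beta\rangle$. Since $\beta$ preserves every anti-canonical curve, it remains to decide when a nodal one exists. If $f_4=0$, all singular members are cuspidal. If $f_4\neq0$, at most four members are cuspidal. They contribute at most $8$ to the Euler characteristic $12$ of the associated elliptic surface, so there is a nodal member.

The small curves are the members of $|-K_S|$, and they correspond bijectively to the tangent directions at $O$. The faithful representation $T_OS$ of $G$ has an invariant direction if and only if $G$ is abelian.
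\end{proof}

\section{Examples and questions}
\label{sec-examples}

Let $\KK$ be algebraically closed and $\coregG(S)=0$. Then an invariant cycle exists for $d\geqslant6$ by \cite[Theorem 3]{LPT25}, for $d=5$ by Proposition \ref{prop-5}, and for $d\leqslant2$ by Corollary \ref{cor-low}. In the two other degrees it may not exist.

\begin{examplesec}
\label{ex-pencils}
The stabilizer $\CG_3\rtimes\DG_8$ of a line on the Fermat cubic gives $G$-coregularity $0$. It is transitive on the coordinates and contains a non-scalar diagonal matrix, so it preserves no plane. In degree $4$, the group $G_3$ from \eqref{eq-five} gives $G$-coregularity $0$. Its commutator subgroup acts by $\pm1$ on $x_0,\ldots,x_3$ and contains $-1$. So its only invariant anti-canonical divisor is the smooth curve $x_4=0$.
\end{examplesec}

Theorem \ref{thm-intro} also gives information for the trivial group.

\begin{examplesec}
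A smooth cubic surface over $\KK$ has coregularity $0$ if and only if it has a $\KK$-point or a triangle defined over $\KK$. Indeed, a point is enough by \cite[Theorem 1.7]{LT26}, and a triangle is a cycle. Conversely, Corollary \ref{cor-low} gives a line or a cycle defined over $\KK$. A line has $\KK$-points, and a cycle other than a triangle has a unique node or a unique line.
\end{examplesec}

The smoothness assumption in Theorem \ref{thm-intro} cannot be dropped.

\begin{examplesec}
\label{ex-singular}
Let $X\subset\PP(1,1,2,3)$ be the surface $y^2=x^3+s^3t^3$ of degree $1$, which has two points of type $D_4$. It is a double cover of $\PP(1,1,2)$ whose branch curve consists of the three curves $R_k=\{x+\omega^kst=0\}$, meeting at two ordinary triple points. The pair $(X,\frac12\{x+st=0\})$ is the crepant pullback of $(\PP(1,1,2),R_0+\frac12R_1+\frac12R_2)$, so $X$ has coregularity $0$. But all singular members of $|-K_X|$ are cuspidal, and so (1) fails. This phenomenon was found in \cite[Theorems 1.3 and 1.6]{LT26}.

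Now let $G$ be generated by $s\mapsto\omega s$ and the transposition of $s$ and $t$. A curve $C$ with $|-K_X-C|\neq\varnothing$ is anti-canonical, and no such curve is invariant. However, $R_0+R_1+R_2+\{st=0\}$ has two ordinary quadruple points. So the invariant pair $(X,\frac12\{st=0\})$ is lc and not klt, and (2) fails as well.
\end{examplesec}

\begin{questionsec}
Which du Val del Pezzo surfaces with an action of a finite group $G$ have $G$-coregularity $0$ but carry no invariant nodal system?
\end{questionsec}

\end{document}
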